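\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\newword}[1]{\emph{\textbf{#1}}}
\newcommand{\comp}[1]{\mathbf{#1}}
\newcommand{\fund}{\mathfrak{F}}
\newcommand{\SKT}{\mathrm{SKT}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\lk}{\mathbf{k}}
\newcommand{\tab}[1]{\begin{smallmatrix}#1\end{smallmatrix}}

\begin{document}

\title{Skew key polynomials and Schensted insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

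\begin{abstract}
Saturated chains in the key poset of Assaf and van Willigenburg generate the skew key polynomials, and their Littlewood--Richardson rule expands these polynomials in the key basis by counting weak dual equivalence classes. We give a short proof of this rule using only classical properties of Schensted insertion. Inserting a letter into a tableau moves its left key up by one cover in the key poset, and it follows that every weak dual equivalence class is a Knuth class of words. The proof applies to all comparable pairs, with the inner cells labeled as in the original definition. If the inner cells are instead ignored when weak descents are computed, we prove the rule under a monotonicity condition and show by a three-cell example that it fails in general.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The Littlewood--Richardson rule expands a skew Schur polynomial in the Schur basis with nonnegative coefficients. Schensted insertion explains the nonnegativity: the saturated chains in an interval of Young's lattice split into classes, and each class is a copy of the set of standard Young tableaux of some straight shape \cite{Ful97,Hai92}.

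The \emph{key polynomials}, which are the characters of Demazure modules for the general linear group \cite{Dem74,LS90}, extend the Schur polynomials to a basis of the polynomial ring. Reiner and Shimozono \cite{RS95} showed that flagged skew Schur polynomials expand nonnegatively in this basis. Assaf \cite{Ass-W} introduced \emph{skew key polynomials} and obtained a nonnegative expansion when the inner shape is weakly increasing. Assaf and van Willigenburg \cite{AvW} then introduced the \emph{key poset} and gave a rule for all comparable pairs $\comp{a}\preceq\comp{d}$. Their Theorem~4.8 states that in
\[ \kappa_{\comp{d}/\comp{a}}=\sum_{\comp{b}}c_{\comp{a},\comp{b}}^{\comp{d}}\,\kappa_{\comp{b}}, \]
the coefficient $c_{\comp{a},\comp{b}}^{\comp{d}}$ counts the weak dual equivalence classes of $\SKT(\comp{d}/\comp{a})$ that are isomorphic to $\SKT(\comp{b})$. Their proof, the only one we know, rests on two theorems of \cite{Ass-W}: that certain involutions satisfy local axioms, and that these axioms determine the classes globally. The latter extends the theory of dual equivalence graphs \cite{Ass15}. A stabilization argument is also needed.

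Our proof has a different ancestry. \emph{Left keys} are due to Lascoux and Sch\"utzenberger \cite{LS90}, and direct ways of computing keys were given by Mason \cite{Mas09} and Willis \cite{Wil13}. The closest earlier result is that of Reiner and Shimozono \cite[Theorem~5]{RS95}, that a Knuth class generates the key polynomial of its left key. Our Theorem~\ref{thm:knuth} is a bijective form of it, with flags. Related correspondences are Mason's analog of RSK \cite{Mas08} and Assaf's analog of Edelman--Greene insertion \cite{Ass-EG}, and Pena \cite{Pen26} follows flagged bounds on right keys through insertion. Our operators for deleting and adding a cell are adapted from those on strong compositions in \cite{HLMvW11,BLvW11}, whose commutation relations are studied in \cite{vW19}. The cases in our main lemma are those of Fomin's local rules \cite{Fom95}. We use none of these results in the proofs.

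In this paper, we derive the rule from one lemma about inserting one letter. In Section~\ref{sec:poset}, we show that the left keys of the prefixes of a word form a saturated chain in the key poset. In Section~\ref{sec:poly}, we show that the word and the chain have the same weak descent composition. In Section~\ref{sec:skew}, we cut the word in two and obtain the rule. No local axioms, classification theorem or stabilization are involved.

One point of definition affects the truth of the rule. In \cite{AvW}, weak descents of a skew tableau are defined by giving the inner cells the largest labels, and the proof of the rule accordingly views $\SKT(\comp{d}/\comp{a})$ inside $\SKT(\comp{d})$. With this definition we prove the rule in full, for every such labeling (Theorem~\ref{thm:main}). One could instead disregard the inner cells, as some computations in \cite{AvW} appear to do. Under that convention the rule is false in general (Proposition~\ref{prop:counter}), and we prove it whenever $\comp{a}$ is weakly increasing on the rows that meet $\comp{d}/\comp{a}$ (Theorem~\ref{thm:free}).

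\section{Posets}
\label{sec:poset}

A \newword{shape} is a sequence $\comp{b}=(b_r)_{r\in\mathbb{Z}}$ of nonnegative integers, almost all zero. We draw it with $b_r$ left-justified cells in row $r$, larger indices being higher. It is a \newword{weak composition}, written $(b_1,b_2,\ldots)$ with trailing zeros ignored, if all its cells lie in rows of positive index. We write $\sort(\comp{b})$ for the partition formed by its nonzero parts.

\begin{definition}
If $\comp{b}$ has a row of length $c\geq1$, let $D_c\comp{b}$ be the result of deleting the last cell of the \emph{lowest} such row. The \newword{key poset} is the order $\preceq$ on weak compositions in which $\comp{b}$ covers exactly the shapes $D_c\comp{b}$.
\end{definition}

This is the description by covers given in \cite[Theorem~2.3]{AvW}. The equivalent description by inequalities will not be needed.

\begin{definition}[\cite{Ass-W}]
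A \newword{standard key tableau} of shape $\comp{b}$ is a bijective labeling of the cells of $\comp{b}$ by $1,\ldots,n$ that decreases along each row and satisfies the following column condition. Whenever an entry $i$ lies above a larger entry in its column, that larger entry has a right neighbor exceeding $i$. These tableaux form the set $\SKT(\comp{b})$.
\end{definition}

The next lemma is known \cite{Ass-W,AvW}, and we include its brief proof.

\begin{lemma}
\label{lem:chains}
Let $T$ be a bijective labeling of $\comp{b}$ by $1,\ldots,n$ with decreasing rows. Let $c_i$ be the column of $i$, and let $\comp{b}^{(i)}$ be the shape occupied by the entries that are at least $i$. Then $T\in\SKT(\comp{b})$ if and only if $\comp{b}^{(i+1)}=D_{c_i}\comp{b}^{(i)}$ for all $i$.

Consequently, there is a bijection $T\mapsto Q(T)$ from $\SKT(\comp{b})$ to the standard Young tableaux of shape $\sort(\comp{b})$, where $Q(T)$ has $n+1-i$ in column $c_i$.
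\end{lemma}

\begin{proof}
The entry $i$ ends a row of length $c_i$ in $\comp{b}^{(i)}$. A lower row of $\comp{b}^{(i)}$ has this same length exactly when its entry in column $c_i$ exceeds $i$ and has no right neighbor exceeding $i$. This is the failure of the column condition at $i$. For the second claim, $D_c$ applies to a shape exactly when its sorted shape has a corner in column $c$, and it removes that corner.
\end{proof}

Haiman's involution $h_k$ on standard Young tableaux \cite{Hai92} acts as follows. Read the entries $k-1,k,k+1$ from left to right, taking the larger first within a column. If $k$ is in the middle, do nothing. Otherwise exchange the outer two.

\begin{definition}
\label{def:psi}
For $1<i<n$, the \newword{elementary weak dual equivalence} $\psi_i$ is the involution on $\SKT(\comp{b})$ given by $Q(\psi_iT)=h_{n+1-i}Q(T)$.
\end{definition}

\begin{remark}
These are the involutions called $d_i$ in \cite{Ass-W,AvW}, where they are described cell by cell (see also \cite[Section~4]{Ass18}). One reads $i-1,i,i+1$ by columns, from left to right and from bottom to top. If the outer two share a row and the middle one is not in that row, one applies a braid move. Otherwise one exchanges the outer two, unless $i$ is in the middle. (The braid case is worded more broadly in \cite[Definition~4.5]{AvW}, but the examples there follow this rule.) The column condition leaves only two patterns in the braid case, and the move interchanges them:
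\[ \begin{matrix} i-1\\ \vdots\\ i+1 & i\end{matrix}\qquad\longleftrightarrow\qquad\begin{matrix} i+1\\ \vdots\\ i & i-1\end{matrix} \]
Thus it interchanges the values $(c,c+1,c)$ and $(c+1,c,c)$ of $(c_{i-1},c_i,c_{i+1})$, as does Definition~\ref{def:psi}. By the column condition again, the left pattern is the only one in which one of the three entries lies above a larger one. In all other cases the three entries are therefore read in the same order as their counterparts in $Q(T)$, and the two rules make the same exchange. Since the columns of its entries determine a standard key tableau, the two descriptions agree.
\end{remark}

For a word $y=y_1\cdots y_n$ of positive integers, let $P(y)$ and $Q(y)$ be the insertion and recording tableaux of Schensted row insertion. We use four classical facts. The first three are in \cite[Chapters~1--4]{Ful97}, and for the fourth see \cite[Section~2]{Hai92}.
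\begin{itemize}
\item[(I1)] The map $y\mapsto(P(y),Q(y))$ is a bijection from words to pairs consisting of a semistandard and a standard Young tableau of the same shape. The words with a given $P$ form one \newword{Knuth class}, that is, one class under the moves $prq\leftrightarrow rpq$ $(p\leq q<r)$ and $qpr\leftrightarrow qrp$ $(p<q\leq r)$ on consecutive letters.
\item[(I2)] We have $y_k\leq y_{k+1}$ if and only if $k+1$ is strictly right of $k$ in $Q(y)$.
\item[(I3)] The entries at most $z$ in $P(y)$ form the insertion tableau of the subword of letters at most $z$. The number of rows of $P(y)$ is the greatest length of a strictly decreasing subword of $y$.
\item[(I4)] At most one Knuth move applies to $y_{k-1}y_ky_{k+1}$. Performing it, or doing nothing if there is none, changes $Q(y)$ to $h_kQ(y)$.
\end{itemize}

We now attach a shape to each semistandard tableau. A \newword{flag} is a weakly increasing function $\varphi$ from the positive integers to $\mathbb{Z}$. Let $A_c^f$ be the operator that adds a cell to the \emph{highest} row of length $c-1$ among the rows of index at most $f$.

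\begin{definition}
Read the cells of a semistandard tableau $P$ in increasing order of their entries, taking equal entries from left to right. Starting from the empty shape, apply $A_c^{\varphi(z)}$ on reading an entry $z$ in column $c$. The result is the \newword{flagged left key} $\lk_\varphi(P)$. We omit $\varphi$ when it is the identity.
\end{definition}

At every stage the shape built so far sorts to the shape of the cells read so far, and its nonempty rows have index at most the current value of $\varphi$. Hence every step is possible, and the bound $\varphi(z)$ matters only when $c=1$.

For a weak composition $\comp{d}$, let $\key(\comp{d})$ be the semistandard tableau whose column $c$ has the entries $\{r: d_r\geq c\}$. Its entries equal to $r$ build row $r$ of $\comp{d}$, so
\begin{equation}
\label{e:keykey}
\lk(\key(\comp{d}))=\comp{d}.
\end{equation}

\begin{lemma}
\label{lem:insert}
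If row inserting $x$ into $P$ creates a cell in column $c$, then
\[ \lk_\varphi(P)=D_c\,\lk_\varphi(P\leftarrow x). \]
\end{lemma}

\begin{proof}
Write $P'=P\leftarrow x$. Renumber the entries in the order in which they are read, with $x$ coming after its equals, and let each new number keep the flag value of the entry it replaces. This commutes with insertion and changes neither key, so we may assume that all entries are distinct. We use induction on the size of $P$. Let $z$ be the largest entry of $P'$, and write $A_j=A_j^{\varphi(z)}$.

If $z=x$, then $z$ is appended to the longest row. So $\lk_\varphi(P')=A_c\lk_\varphi(P)$ has only one row of length $c$, and $D_c$ undoes $A_c$.

Otherwise $z$ lies in $P$, say in column $i$. Let $\bar P$ be $P$ with $z$ deleted. Deleting $z$ from $P'$ leaves $\bar P\leftarrow x$, and we put $\comp{b}=\lk_\varphi(\bar P\leftarrow x)$.

\emph{Suppose $z$ is not bumped.} Then inserting $x$ into $\bar P$ creates the same cell as inserting it into $P$. This cell and the cell of $z$ are different cells addable to $\bar P$, so $c\neq i$. We have $\lk_\varphi(P')=A_i\comp{b}$ and, by induction, $\lk_\varphi(P)=A_iD_c\comp{b}$. As $c\neq i$, neither operator creates a row on which the other can act, and they choose among the same rows only if $c=i-1$. In that case $\comp{b}$ has at least two rows of length $c$, since $A_iD_c\comp{b}$ is defined, and the operators change the lowest and the highest of them. Hence $A_iD_c\comp{b}=D_cA_i\comp{b}$, as required.

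\emph{Suppose $z$ is bumped.} Then inserting $x$ into $\bar P$ creates the cell that $z$ occupies in $P$, and $z$ moves to the end of the next row, in column $c\leq i$. We have $\lk_\varphi(P')=A_c\comp{b}$ and, by induction, $\lk_\varphi(P)=A_iD_i\comp{b}$. So we must show
\[ A_iD_i\comp{b}=D_cA_c\comp{b}. \]
If $c<i$, then $i$ and $c-1$ are consecutive row lengths of $\bar P\leftarrow x$. Hence $\comp{b}$ has no row of length $i-1$ or $c$, and both sides equal $\comp{b}$. If $c=i$, consider the two rows of $\comp{b}$ on which $D_c$ and $A_c$ act. Both sides give length $c-1$ to the lower of these and length $c$ to the higher, and leave all other rows unchanged.
\end{proof}

For a word $y$, let $T_\varphi(y)$ be the standard key tableau of shape $\lk_\varphi(P(y))$ that corresponds to $Q(y)$ under Lemma~\ref{lem:chains}. Applying Lemma~\ref{lem:insert} to the letters of $y$ from last to first gives the following.

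\begin{corollary}
\label{cor:prefix}
If $y=uv$ and $v$ has $m$ letters, then the entries of $T_\varphi(y)$ exceeding $m$ occupy the shape $\lk_\varphi(P(u))$. After subtracting $m$, they form $T_\varphi(u)$.
\end{corollary}

\begin{example}
\label{ex:word}
The nonempty prefixes of $y=44232$ have the following insertion tableaux, in French notation, and left keys.
\[
\begin{array}{ccccc}
\tab{4} & \tab{4&4} & \tab{4\\2&4} & \tab{4&4\\2&3} & \tab{4\\3&4\\2&2}\\[2ex]
(0,0,0,1)&(0,0,0,2)&(0,1,0,2)&(0,2,0,2)&(0,2,1,2)
\end{array}
\]
So $T(y)$ has the entries $5,4$ in row $4$, the entry $1$ in row $3$, and $3,2$ in row $2$.
\end{example}

\section{Polynomials}
\label{sec:poly}

For a weak composition $\comp{a}$, the \newword{fundamental slide polynomial} $\fund_{\comp{a}}$ of Assaf and Searles \cite{AS17} is the sum of the monomials $x_1^{b_1}x_2^{b_2}\cdots$ such that the nonzero parts of $\comp{b}$ refine those of $\comp{a}$ and $b_1+\cdots+b_k\geq a_1+\cdots+a_k$ for all $k$. We also use a formal symbol $\varnothing$, with $\fund_\varnothing=0$.

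Consider a sequence of integers cut into consecutive blocks, called \newword{runs}. Set $t_0=\infty$, and define the \newword{level} of the $j$th run, and of each of its terms, by
\begin{equation}
\label{e:level}
t_j=\min(\mu_j,\ t_{j-1}-1),
\end{equation}
where $\mu_j$ is the least term of that run. All earlier terms are at least $t_{j-1}$, so \emph{we may equally take $\mu_j$ to be the least term of the first $j$ runs}. The \newword{weak descent composition} has as its $r$th part the number of terms of level $r$. It is $\varnothing$ if some level is not positive.

\begin{definition}
For a standard key tableau $T$, we obtain $\des(T)$ from the sequence of rows of the entries $n,n-1,\ldots,1$, cut between $i+1$ and $i$ whenever $i+1$ is weakly right of $i$. For a word $y$ and a flag $\varphi$, we obtain $\des_\varphi(y)$ from the sequence $\varphi(y_1),\ldots,\varphi(y_n)$, cut after position $k$ whenever $y_k>y_{k+1}$.
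\end{definition}

In Example~\ref{ex:word}, the tableau gives the sequence $44|22|3$ and the word gives $44|23|2$. Both have levels $4,2,1$ and weak descent composition $(1,2,0,2)$.

\begin{definition}[\cite{Ass-W}]
The \newword{key polynomial} of a weak composition $\comp{b}$ is
\[ \kappa_{\comp{b}}=\sum_{T\in\SKT(\comp{b})}\fund_{\des(T)}. \]
\end{definition}

This is the definition used in \cite{AvW}. Recall that the key polynomials form a basis of the polynomial ring \cite{RS95}.

\begin{theorem}
\label{thm:knuth}
Let $P$ be a semistandard tableau with $n$ cells, and let $\varphi$ be a flag. Then $y\mapsto T_\varphi(y)$ is a bijection from the Knuth class of $P$ to $\SKT(\lk_\varphi(P))$. It carries the Knuth move centered at position $n+1-i$ to $\psi_i$. Moreover, $y_k$ has the same level as the entry $n+1-k$ of $T_\varphi(y)$, and so $\des_\varphi(y)=\des(T_\varphi(y))$.
\end{theorem}

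\begin{proof}
The first two claims follow from (I1), (I4) and Lemma~\ref{lem:chains}. By (I2), the runs of $T_\varphi(y)$ match those of $y$. Let $s_j$ and $t_j$ be their respective levels.

Let $P_j$ be the insertion tableau of the first $j$ runs of $y$. Let $\mu_j$ be the flag value of its least entry, and let $\rho_j$ be the lowest nonempty row of $\lk_\varphi(P_j)$. By Corollary~\ref{cor:prefix}, $\rho_j$ is the lowest row met by the first $j$ runs of $T_\varphi(y)$. Therefore
\[ s_j=\min(\rho_j,\ s_{j-1}-1),\qquad t_j=\min(\mu_j,\ t_{j-1}-1). \]
By induction on $j$, the equality $s_j=t_j$ will follow from $t_j\leq\rho_j\leq\mu_j$.

The first cell read in $P_j$ goes to row $\mu_j$, so $\rho_j\leq\mu_j$. Row $\rho_j$ was started by some entry $z$ in the first column of $P_j$, say the $h$th smallest. Only $h-1$ rows were nonempty at that moment, so $\rho_j\geq\varphi(z)-h+1$. By (I3), the first $j$ runs of $y$ contain a strictly decreasing subword of $h$ letters, each at most $z$. These letters lie in $h$ different runs, the earliest of which has level at most $\varphi(z)$. Levels drop by at least one from each run to the next, so $t_j\leq\varphi(z)-h+1\leq\rho_j$.
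\end{proof}

For the identity flag, comparison with \cite[Theorem~5]{RS95} shows that $\lk(P)$ is the weight of the usual left key of $P$. This explains our terminology.

\section{Littlewood--Richardson rules}
\label{sec:skew}

Let $\comp{a}\preceq\comp{d}$, and let $m$ be the number of cells of the skew diagram $\comp{d}/\comp{a}$. Fix any $U\in\SKT(\comp{a})$. For a bijective labeling $T$ of $\comp{d}/\comp{a}$ by $1,\ldots,m$, let $T\cup U$ be the labeling of $\comp{d}$ in which the cells of $\comp{a}$ receive the entries of $U$ increased by $m$. We write $T\in\SKT(\comp{d}/\comp{a})$ if $T\cup U\in\SKT(\comp{d})$. By Lemma~\ref{lem:chains}, this says that $T$ records a saturated chain from $\comp{a}$ to $\comp{d}$, whatever the choice of $U$.

\begin{definition}[\cite{AvW}]
\label{def:skew}
For $T\in\SKT(\comp{d}/\comp{a})$, obtain $\des_U(T)$ by computing levels in $T\cup U$ and counting only the entries of $T$. The \newword{skew key polynomial} and its coefficients $c_{\comp{a},\comp{b}}^{\comp{d}}$ are given by
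\[ \kappa_{\comp{d}/\comp{a}}=\sum_{T\in\SKT(\comp{d}/\comp{a})}\fund_{\des_U(T)}=\sum_{\comp{b}}c_{\comp{a},\comp{b}}^{\comp{d}}\,\kappa_{\comp{b}}. \]
\end{definition}

The labeling $U$ is left unspecified in \cite{AvW}, and the polynomial can depend on it. We allow every choice.

The \newword{weak dual equivalence classes} of $\SKT(\comp{d}/\comp{a})$ are the orbits of the involutions $\psi_i$, for $1<i<m$, acting on the tableaux $T\cup U$. The proof below shows that these involutions leave $U$ in place. A class is \newword{isomorphic} to $\SKT(\comp{b})$ if there is a bijection between them that commutes with every $\psi_i$ and preserves weak descent compositions.

\begin{theorem}
\label{thm:main}
Let $\comp{a}\preceq\comp{d}$ and $U\in\SKT(\comp{a})$. Each weak dual equivalence class of $\SKT(\comp{d}/\comp{a})$ either has $\des_U=\varnothing$ throughout or is isomorphic to $\SKT(\comp{b})$ for a weak composition $\comp{b}$. The coefficient $c_{\comp{a},\comp{b}}^{\comp{d}}$ equals the number of classes isomorphic to $\SKT(\comp{b})$, and so $\kappa_{\comp{d}/\comp{a}}$ is key positive.
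\end{theorem}

\begin{proof}
By \eqref{e:keykey}, Theorem~\ref{thm:knuth} with the identity flag identifies $\SKT(\comp{d})$ with the Knuth class of $\key(\comp{d})$. By Corollary~\ref{cor:prefix}, the tableaux $T\cup U$ correspond to the words $uv$ in this class for which $v$ has $m$ letters and $T(u)=U$. The involutions $\psi_i$ with $1<i<m$ are the Knuth moves inside $v$. Hence a weak dual equivalence class is obtained by fixing $u$ and letting $v$ range over the Knuth class of some tableau $S$.

The effect of $u$ on the levels of $v$ can be recorded by a flag. If $u$ is empty, let $\varphi$ be the identity. Otherwise let $x$ be the last letter of $u$, let $t\leq x$ be its level, and define
\begin{equation}
\label{e:flag}
\varphi(z)=\begin{cases}\min(z,\,t-1)&\text{if }z<x,\\ t&\text{if }z\geq x.\end{cases}
\end{equation}
If $v_1\geq x$, then the first run of $v$ continues the last run of $u$ and has level $t$ in $uv$. If $v_1<x$, then it has level $\min(v_1,t-1)$. In both cases its level is $\varphi(v_1)$. All later runs have level at most $t-1$, and $\min(\varphi(z),t-1)=\min(z,t-1)$ for every $z$. So replacing the letters $z$ of these runs by $\varphi(z)$ does not affect \eqref{e:level}. Thus $\des_U(T)=\des_\varphi(v)$.

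Now apply Theorem~\ref{thm:knuth} to $S$ and $\varphi$. It gives a bijection $T\mapsto T_\varphi(v)$ from the class to $\SKT(\comp{b})$, where $\comp{b}=\lk_\varphi(S)$, that commutes with every $\psi_i$ and preserves weak descent compositions. If $\comp{b}$ has a cell in a row of nonpositive index, then every tableau in $\SKT(\comp{b})$ has a nonpositive level, and the class contributes $0$ to $\kappa_{\comp{d}/\comp{a}}$. Otherwise $\comp{b}$ is a weak composition, and the class contributes $\kappa_{\comp{b}}$. Finally, the key polynomials are linearly independent, so a class is isomorphic to $\SKT(\comp{b})$ exactly when it contributes $\kappa_{\comp{b}}$.
\end{proof}

The proof also identifies each term: the class of $uv$ has index $\lk_\varphi(P(v))$, with $\varphi$ given by \eqref{e:flag}.

\begin{example}
Let $\comp{d}=(0,2,1,2)$ and $\comp{a}=(0,0,0,1)$. The five words in the Knuth class of $\key(\comp{d})$ all begin with $u=4$, so $\varphi$ fixes the letters $2,3,4$. The suffixes $v$ form the two Knuth classes $\{3242,3422\}$ and $\{4322,4232,2432\}$, with tableaux $\tab{3&4\\2&2}$ and $\tab{4\\3\\2&2}$. Taking left keys gives
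\[ \kappa_{(0,2,1,2)/(0,0,0,1)}=\kappa_{(0,2,2,0)}+\kappa_{(0,2,1,1)}. \]
\end{example}

We turn to the other convention. For $T\in\SKT(\comp{d}/\comp{a})$, obtain $\des_\circ(T)$ from the rows and runs of the entries $m,\ldots,1$ alone, and set $\kappa^\circ_{\comp{d}/\comp{a}}=\sum_T\fund_{\des_\circ(T)}$. For semistandard tableaux, write $P(u)\cdot P(v)=P(uv)$, which is well defined by (I1).

\begin{theorem}
\label{thm:free}
Let $\comp{a}\preceq\comp{d}$, and suppose that $a_r\leq a_s$ whenever $r<s$ and both rows meet $\comp{d}/\comp{a}$. Then Theorem~\ref{thm:main} holds for $\des_\circ$ and $\kappa^\circ_{\comp{d}/\comp{a}}$. If $\comp{a}$ is weakly increasing along the nonempty rows of $\comp{d}$, then
\[ \kappa^\circ_{\comp{d}/\comp{a}}=\sum_{S\,:\ \key(\comp{a})\cdot S=\key(\comp{d})}\kappa_{\lk(S)}. \]
\end{theorem}

\begin{proof}
Empty every row that does not meet $\comp{d}/\comp{a}$, in both $\comp{a}$ and $\comp{d}$. Each saturated chain remains a saturated chain through the same skew cells. Since $\psi_i$ is defined in terms of columns, each class becomes a class of the new skew shape, with the same $\des_\circ$. So we may assume that $\comp{a}$ is weakly increasing along the set $R$ of nonempty rows of $\comp{d}$.

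Let $T$ correspond to $uv$ as in the previous proof. All letters of $uv$ lie in $R$. In the construction of $\lk$, an entry $z$ produces a cell in its own column and in a row of index at most $z$. Now $\lk(P(u))=\comp{a}$, and each column of $\comp{a}$ occupies a final segment of $R$. The same column of $P(u)$ must therefore consist of that segment, so $P(u)=\key(\comp{a})$. Thus $U$ determines $u$, and the classes correspond to the tableaux $S$ with $\key(\comp{a})\cdot S=\key(\comp{d})$.

Let $w$ be a prefix of $v$, and let $r\in R$. We claim that $\lk(P(uw))$ differs from $\comp{a}$ in a row of index at most $r$ if and only if $w$ has a letter at most $r$. If $w$ has such a letter, then $P(uw)$ has more than $a_1+\cdots+a_r$ entries at most $r$, and they all produce cells in rows of index at most $r$.

Suppose $w$ has no such letter. By (I3), the entries at most $r$ in $P(uw)$ are placed as in $\key(\comp{a})$, so they build $(a_1,\ldots,a_r)$. Each of the first $a_r$ columns of $\key(\comp{a})$ contains every $s\in R$ with $s>r$. These columns are at least as long in $P(uw)$, so the same is true there. For each such $s$, the copies of $s$ in columns $1,\ldots,a_r$, and in column $a_r+1$ if there is one, all go to row $s$. Copies farther right go to rows that are already longer than $a_r$. The rows of index at most $r$ have length at most $a_r$, so they never change. This proves the claim.

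By the claim and Corollary~\ref{cor:prefix}, for every $k$ the lowest row met by the $k$ largest entries of $T$ is $\min(v_1,\ldots,v_k)$. The runs of $T$ and $v$ match, so \eqref{e:level} shows that $\des_\circ(T)$ is the weak descent composition of $v$ for the identity flag. Apply Theorem~\ref{thm:knuth} to $S=P(v)$ and conclude as before.
\end{proof}

Weakly increasing $\comp{a}$ is the case treated in \cite{Ass-W}. Here, as in the flagged rule of \cite{RS95}, each coefficient counts tableaux with a prescribed left key. The hypothesis of Theorem~\ref{thm:free} cannot be omitted, even if only one pair of rows violates it.

\begin{proposition}
\label{prop:counter}
We have $(0,2,0)\prec(1,3,1)$ in the key poset, but
\[ \kappa^\circ_{(1,3,1)/(0,2,0)}=\kappa_{(2,0,1)}+\kappa_{(1,2,0)}-\kappa_{(2,1,0)}. \]
\end{proposition}

\begin{proof}
The saturated chains are obtained by applying $D_1,D_1,D_3$ to $(1,3,1)$ in any order. They give the three tableaux
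\[
\begin{matrix}3\\ \bullet&\bullet&1\\ 2\end{matrix}\qquad\qquad
\begin{matrix}3\\ \bullet&\bullet&2\\ 1\end{matrix}\qquad\qquad
\begin{matrix}2\\ \bullet&\bullet&3\\ 1\end{matrix}
\]
whose sequences of rows are $3|12$, $32|1$ and $2|3|1$. The values of $\des_\circ$ are $(2,0,1)$, $(1,2,0)$ and $\varnothing$, so the polynomial is $x_1^2x_2+x_1^2x_3+x_1x_2^2$. The expansion follows from $\kappa_{(2,0,1)}=x_1^2x_2+x_1^2x_3$, $\kappa_{(1,2,0)}=x_1^2x_2+x_1x_2^2$ and $\kappa_{(2,1,0)}=x_1^2x_2$.
\end{proof}

\begin{remark}
A converse to the rule is stated in \cite[Theorem~4.9]{AvW}: if $\comp{a}$ is contained in $\comp{d}$ but $\comp{a}\not\preceq\comp{d}$, then some coefficient is negative. This fails as stated under both conventions. For $\comp{a}=(1,0)$ and $\comp{d}=(1,1)$ there is no saturated chain, so both sums are $0$. If one nevertheless admits the unique labeling of the single skew cell, then $\des_U$ gives $0$ and $\des_\circ$ gives $x_1+x_2=\kappa_{(0,1)}$.
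\end{remark}

\end{document}
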